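\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Formality of twisted connected sums]{Twisted connected sums and formality of $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational homotopy type of every twisted connected sum $G_2$-manifold and determine when it is formal. We construct a formal and a non-formal manifold with holonomy $G_2$ which have the same integral cohomology ring and the same Pontryagin class.
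\end{abstract}

\maketitle

\section*{Introduction}

Most of the known compact manifolds with holonomy $G_2$ are twisted connected sums (see [Ko], [KL], [CHNP2]). Such a manifold is glued from two algebraic threefolds fibred in K3 surfaces. In this paper we express its rational homotopy type through the cubic forms of the two threefolds and the position of two sublattices in the K3 lattice.

Algebraic threefolds are formal, and it has been an open question whether this property survives the gluing. It does survive when the two sublattices are perpendicular. In general it does not. Formality can even be destroyed by changing the order in which seven curves in $\PP^3$ are blown up, while the integral cohomology ring of the $G_2$-manifold stays the same.

\subsection*{0.1 Background}

A simply connected manifold is formal if its algebra of differential forms is quasi-isomorphic to its cohomology. Compact K\"ahler manifolds are formal by the $\partial\bar\partial$-lemma [DGMS], and the same was conjectured for all compact simply connected manifolds with special holonomy (see [AK]). For holonomy $G_2$ it holds when $b_2\le 3$, by a theorem of Crowley and Nordstr\"om [CN1] which improves on [Ca]. It also holds for one of Joyce's examples [AT].

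Mart\'in-Merch\'an [MM] disproved the conjecture by resolving a flat $G_2$-orbifold. For holonomy $\mathrm{Spin}(7)$ see [Ba] and the references there. As is pointed out in [MM], this left the twisted connected sums with $b_2\ge4$ undecided.

\subsection*{0.2 Statement of the results}

Let $M$ be the twisted connected sum of threefolds $Z_+$ and $Z_-$ along a K3 surface $S$ (see \S2). Put $L=H^2(S,\Z)$, with intersection form $\langle\,,\rangle$. Let $N_\pm\subset L$ be the image of $H^2(Z_\pm,\Z)$, and let $i_\pm:L_\Q\to H^4(Z_\pm,\Q)$ be the Gysin map. Classes in $H^2(M,\Q)$ can be restricted to the two halves of $M$ and extended over $Z_\pm$. After a linear choice of extensions, each $e\in\Sym^2H^2(M,\Q)$ gives classes $e_\pm\in H^4(Z_\pm,\Q)$.

By [CN1] the rational homotopy type of $M$ is determined by $b_3(M)$, by the space $R\subset\Sym^2H^2(M,\Q)$ of quadratic relations in cohomology, and by the Bianchi--Massey tensor. The last is a linear function on a subspace of $\Sym^2R$, and it vanishes exactly when $M$ is formal.

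\begin{mainthm}
Let $M$ be any twisted connected sum. An element $e$ belongs to $R$ if and only if
\begin{equation}\label{alpha}
e_+=i_+(\alpha_+),\quad e_-=i_-(\alpha_-)\quad\text{for some }\ \alpha_+\in N_-\otimes\Q,\ \ \alpha_-\in N_+\otimes\Q .
\end{equation}
The Bianchi--Massey tensor of $M$ is the restriction of the function
\begin{equation}\label{main}
e\cdot e'\longmapsto\langle\alpha_+,\alpha'_-\rangle+\langle\alpha'_+,\alpha_-\rangle .
\end{equation}
In particular $M$ is formal if $N_+\perp N_-$.
\end{mainthm}

Matchings with $N_+\perp N_-$ account for the bulk of the examples in [KL] and [CHNP2], including examples with large $b_2$. For other matchings the tensor can be nonzero, and it is independent of the classical invariants.

\begin{mainthm}
There are two simply connected twisted connected sums $M_0$ and $M_1$ with holonomy $G_2$ such that
\begin{enumerate}
\item their integral cohomology is torsion free, with $b_2=6$ and $b_3=37$;
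\item there is an isomorphism of graded rings $H^*(M_0,\Z)\simeq H^*(M_1,\Z)$ which preserves the first Pontryagin class;
\item $M_0$ is formal and $M_1$ is not.
\end{enumerate}
\end{mainthm}

Thus the integral cohomology ring and the Pontryagin class of a manifold with holonomy $G_2$ do not determine even its real homotopy type.

\subsection*{0.3 Connection with earlier constructions}

The number \eqref{main} should be thought of as a linking number of 3-cycles of the form (curve)$\times$(circle) lying in the two halves of $M$. The idea of obstructing formality of a $G_2$-manifold by linked 3-cycles is due to [MM], where the cycles are singular strata of an orbifold. Our examples use two devices which are already in the literature: pencils of quartics with a reducible member [CHNP1, \S7], and matchings in which $N_+$ and $N_-$ meet at an oblique angle [CHNP2], [CN2].

\section{Bianchi--Massey tensor}

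We recall the definition from [CN1]. Let $M$ be a closed simply connected oriented 7-manifold. Put
$$H=H^2(M,\Q),\qquad R=\Ker\bigl(\Sym^2H\to H^4(M,\Q)\bigr),$$
$$B=\Ker\bigl(\Sym^2R\to\Sym^4H\bigr).$$
Represent the classes $a\in H$ by closed 2-forms $\hat a$ depending linearly on $a$. Then each $e\in\Sym^2H$ gives a closed 4-form $\hat e$, which is exact if and only if $e\in R$. For $e,e'\in R$ put
\begin{equation}\label{lk}
\ell(e,e')=\int_M w\wedge\hat e',\qquad\text{where }dw=\hat e .
\end{equation}
By the Stokes formula $\ell$ is symmetric and does not depend on the choice of $w$. The Bianchi--Massey tensor $\F$ is the restriction of $\ell$ to $B$. It is rational and does not depend on the forms $\hat a$. We regard it as a map $B\to H^7(M,\Q)$.

\begin{theorem}[{[CN1]}]\label{CN}
The manifold $M$ is formal if and only if $\F=0$. An isomorphism of the rational cohomology rings of two such manifolds is realized by a rational homotopy equivalence if and only if it identifies their tensors $\F$.
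\end{theorem}

By Poincar\'e duality the rational cohomology ring itself is determined by $H$, $R$ and $b_3(M)$.

\section{Twisted connected sums}

The facts collected in this section can be found in [CHNP2, \S\S3, 4, 6].

A \emph{block} is a smooth projective threefold $Z$ with a morphism to $\PP^1$ and a fibre $S$ which is a smooth K3 surface. One requires that $[S]=-K_Z$, that this class is primitive, that $H^3(Z,\Z)$ is torsion free, and that the image $N$ of $H^2(Z,\Z)$ in $H^2(S,\Z)$ is primitive. A block is simply connected.

Let $S\times D\subset Z$ be the preimage of a small closed disc, and let $V$ be the complement of its interior. Then $H^1(V,\Z)=0$ and $H^2(V,\Z)=H^2(Z,\Z)/\Z[S]$. Put
$$K=\Ker\bigl(H^2(V,\Z)\to H^2(S,\Z)\bigr).$$

Take two blocks $Z_\pm$ and identify $S_+$ and $S_-$ with one manifold $S$ by an orientation preserving diffeomorphism. Denote the circle $\partial D_\pm$ by $\gamma_\pm$, and its angular coordinate, of period one, by $\theta_\pm$. The twisted connected sum is
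$$M=M_+\cup M_-,\qquad M_+=V_+\times\gamma_-,\qquad M_-=V_-\times\gamma_+ ,$$
glued along the common boundary $S\times\gamma_+\times\gamma_-$. The orientations $-d\theta_\mp\wedge\mathrm{vol}_{V_\pm}$ of the two halves agree, because the gluing exchanges the two circles and reverses the radial direction. We orient $M$ in this way.

The identifications which produce $G_2$-metrics come from the next theorem. It is due to Kovalev [Ko], with the analytic input completed in [HHN]. We state it in the form given in [CHNP2].

\begin{theorem}\label{TCS}
Let $Z_\pm$ be blocks, with markings of $H^2(S_\pm,\Z)$ by the K3 lattice $L$. Let $k_+,k_-,k_0\in L_\R$ be orthogonal vectors with the same positive square. Assume that $k_\pm$ is the restriction of a K\"ahler class on $Z_\pm$, and that $k_\mp\pm ik_0$ spans $H^{2,0}(S_\pm)$. Then there is a diffeomorphism $S_+\to S_-$ compatible with the markings for which $M$ is simply connected and has a metric with holonomy $G_2$.
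\end{theorem}

From now on $M$ is obtained in this way. Note that $N_+\cap N_-$ is orthogonal to $k_+,k_-,k_0$, so it is negative definite.

\subsection*{2.1 Cohomology groups}

Put $T_\pm=N_\pm^\perp\subset L$. With integer coefficients, restriction identifies $H^2(M)$ with the group of pairs in $H^2(V_+)\oplus H^2(V_-)$ which have the same image in $L$. Moreover
\begin{equation}\label{groups}
\begin{aligned}
H^3(M)\simeq{}&\Z\oplus L/(N_++N_-)\oplus(N_+\cap T_-)\oplus(N_-\cap T_+)\\
&\oplus H^3(Z_+)\oplus H^3(Z_-)\oplus K_+\oplus K_-,\\
\Tor H^4(M)\simeq{}&\Tor\bigl(L/(N_-+T_+)\bigr)\oplus\Tor\bigl(L/(N_++T_-)\bigr).
\end{aligned}
\end{equation}

\section{Four-cycles}

We identify $L$ with $H_2(S,\Z)$, and $H^2(Z_\pm,\Z)$ with $H_4(Z_\pm,\Z)$. The group $H_2(Z_\pm,\Z)$ is torsion free, and $H_2(V_\pm,\Z)$ injects into it because $H_1(S,\Z)=0$. Hence a 2-cycle in $S$ bounds in $V_\pm$ if and only if it is orthogonal to $N_\pm$. Put
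$$Y_\pm=\{y\in H^2(Z_\pm,\Z)\ :\ y|_S\perp N_\mp\}.$$

Let $y\in Y_+$. Represent it by a 4-cycle which meets $S\times D_+$ in $n\times D_+$, where $n$ is a 2-cycle in the class $y|_S$. Then $n$ bounds a 3-chain $\xi$ in $V_-$. Replacing $n\times D_+$ by $\xi\times\gamma_+$, suitably oriented, we get a 4-cycle $\sigma_y$ in $M$. The cycles $\sigma_y$ for $y\in Y_-$ are defined symmetrically. All choices in the construction are allowed.

\begin{lemma}\label{cycles}
The group $H_4(M,\Z)$ is generated by the cycles $\sigma_y$ with $y\in Y_\pm$, and by the products of 3-cycles in $V_\pm$ with $\gamma_\mp$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris boundary of a class in $H_4(M,\Z)$ has the form $n\times\gamma_++n'\times\gamma_-$ with $n,n'\in L$. It vanishes in $H_3(M_+,\Z)$ and in $H_3(M_-,\Z)$. By the K\"unneth formula each of its two terms does so. The cycle $n\times\gamma_+$ bounds in $V_+$ only if $n\times D_+$ extends to a 4-cycle $y$ in $Z_+$. It bounds in $V_-\times\gamma_+$ only if $n$ bounds in $V_-$, and then $y\in Y_+$. The same applies to $n'$.

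After subtracting two cycles $\sigma_y$ we may therefore assume that the class comes from the groups
$$H_4(M_\pm,\Z)=H_4(V_\pm,\Z)\oplus\bigl(H_3(V_\pm,\Z)\times\gamma_\mp\bigr).$$
The first summand consists of cycles $\sigma_y$ with $y|_S=0$.
\end{proof}

Let $\beta_\pm$ be closed forms on $Z_\pm$ which, in neighbourhoods of $S\times D_\pm$, are pulled back from one form $\beta_S$ on $S$. Their pullbacks to $M_\pm$ glue to a closed form $\beta$ on $M$. We call such forms \emph{basic}.

\begin{claim}\label{periods}
A basic 4-form $\beta$ has integral zero over the product cycles of Lemma \ref{cycles}, and
$$\int_{\sigma_y}\beta=[\beta_\pm]\cdot y\qquad\text{for }y\in Y_\pm .$$
\end{claim}

\begin{proof}
A 4-form pulled back from $V_\pm$ vanishes on the product of a 3-chain with $\gamma_\mp$. A 4-form pulled back from $S$ vanishes on $n\times D_\pm$.
\end{proof}

\begin{corollary}\label{exact}
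A basic 4-form $\beta$ is exact if and only if $[\beta_\pm]=i_\pm(\alpha_\pm)$ for some $\alpha_\pm\in N_\mp\otimes\R$. If the classes $[\beta_\pm]$ are rational, then $\alpha_\pm$ can be chosen rational.
\end{corollary}

\begin{proof}
By Lemma \ref{cycles} and Claim \ref{periods}, $\beta$ is exact if and only if $[\beta_+]$ annihilates $Y_+$ and $[\beta_-]$ annihilates $Y_-$. Now $Y_+$ is the kernel of the map $H^2(Z_+,\Z)\to N_-^*$. Its annihilator is the image of the transposed map, which is the restriction of $i_+$ to $N_-$. The same holds for $Y_-$.
\end{proof}

\section{Primitives}

Represent the classes $\alpha\in L_\R$ by closed 2-forms $\hat\alpha$ on $S$, linearly in $\alpha$. Choose discs $D'_\pm$ slightly larger than $D_\pm$. Represent the classes $y\in H^2(Z_\pm,\R)$, linearly in $y$, by closed forms $\hat y$ which equal $\widehat{y|_S}$ on $S\times D'_\pm$.

\begin{proposition}\label{integral}
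Let $\beta,\beta'$ be exact basic 4-forms, and let $\alpha_\pm,\alpha'_\pm$ be as in Corollary \ref{exact}. If $dw=\beta$, then
$$\int_Mw\wedge\beta'=\langle\alpha_+,\alpha'_-\rangle+\langle\alpha'_+,\alpha_-\rangle .$$
\end{proposition}

\begin{proof}
The integral does not depend on $w$, so it suffices to construct one primitive. Let $\eta_\pm$ be the product of $d\theta_\pm$ with a radial function which equals one near $D_\pm$ and is supported inside $D'_\pm$. Then $d\eta_\pm$ extends to a smooth form on $Z_\pm$, which vanishes near $S\times D_\pm$ and has integral $-1$ over $D'_\pm$. Hence $d\eta_\pm\wedge\hat\alpha_\pm$ represents $-i_\pm(\alpha_\pm)$, and there are 3-forms $u_\pm$ on $Z_\pm$ with
$$du_\pm=\beta_\pm+d\eta_\pm\wedge\hat\alpha_\pm .$$
Restricting to $S$ we see that $\beta_S=du_S$ for some 3-form $u_S$. Near $S\times D_\pm$ the form $u_\pm-u_S$ is closed, hence exact, since $H^3(S,\R)=0$. So we can change $u_\pm$ by an exact form and arrange that $u_\pm=u_S$ there.

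Since $\alpha_\mp\in N_\pm\otimes\R$, there are classes $y_\pm\in H^2(Z_\pm,\R)$ with $y_\pm|_S=\alpha_\mp$. Put
\begin{equation}\label{w}
w=u_\pm-\eta_\pm\wedge\hat\alpha_\pm-d\theta_\mp\wedge\hat y_\pm\qquad\text{on }M_\pm .
\end{equation}
Near the common boundary both expressions equal $u_S-d\theta_+\wedge\hat\alpha_+-d\theta_-\wedge\hat\alpha_-$. Thus $w$ is a smooth form on $M$, and $dw=\beta$.

The first two terms of \eqref{w}, multiplied by $\beta'$, give 7-forms pulled back from the 6-manifold $V_\pm$, so they vanish. The 6-form $\hat y_\pm\wedge\beta'_\pm$ vanishes on $S\times D_\pm$. Therefore
$$\int_{M_\pm}w\wedge\beta'=\int_{Z_\pm}\hat y_\pm\wedge\beta'_\pm=i_\pm(\alpha'_\pm)\cdot y_\pm=\langle\alpha'_\pm,\alpha_\mp\rangle .$$
It remains to add the two halves.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Choose linear sections of the maps $H^2(Z_\pm,\Q)\to H^2(V_\pm,\Q)$. A class $a\in H^2(M,\Q)$ then gives classes $a_\pm\in H^2(Z_\pm,\Q)$ with the same restriction to $S$. The forms $\hat a_\pm$ glue to a basic form $\hat a$, which represents $a$ by \S2.1. For $e\in\Sym^2H^2(M,\Q)$ the form $\hat e$ is basic, and its two halves represent $e_\pm$. So \eqref{alpha} follows from Corollary \ref{exact}, and \eqref{main} follows from Proposition \ref{integral} and \eqref{lk}. If $N_+\perp N_-$, then \eqref{main} vanishes and $M$ is formal by Theorem \ref{CN}.
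\end{proof}

\section{Criteria for formality}

Here is a second class of formal examples.

\begin{corollary}
If $K_-=0$ and $N_+\cap N_-$ has rank at most one, then $M$ is formal.
\end{corollary}

\begin{proof}
The classes $a_-$ span a space of dimension at most one. If it is zero, then $e_-=0$ for all $e$. Otherwise it is spanned by a class $y$ with $0\ne y|_S\in(N_+\cap N_-)\otimes\Q$, and $e_-=ty^2$ for some $t\in\Q$. For $e\in R$ we get from \eqref{alpha} that
$$t\langle y|_S,y|_S\rangle=e_-\cdot[S]=0 .$$
Since $N_+\cap N_-$ is negative definite, $t=0$. So we can always take $\alpha_-=0$, and \eqref{main} vanishes.
\end{proof}

Assume now that $N_+\cap N_-=0$. Then $H^2(M,\Z)=K_+\oplus K_-$. For $e\in\Sym^2K_\pm\otimes\Q$ the class $e_\pm$ does not depend on the choice of extensions, because $[S]$ has zero product with every class whose restriction to $S$ is zero. Put
$$R_\pm=\{e\in\Sym^2K_\pm\otimes\Q\ :\ e_\pm\cdot Y_\pm=0\}.$$
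For $e\in R_+$ and $e'\in R_-$ write $e_+=i_+(\alpha_+)$ and $e'_-=i_-(\alpha'_-)$ as in \eqref{alpha}.

\begin{proposition}\label{criterion}
If $N_+\cap N_-=0$, then $M$ is formal if and only if the pairing
$$R_+\times R_-\to\Q,\qquad(e,e')\mapsto\langle\alpha_+,\alpha'_-\rangle$$
is zero.
\end{proposition}

\begin{proof}
We work over $\Q$. In the decomposition
$$\Sym^2H^2(M)=\Sym^2K_+\oplus K_+K_-\oplus\Sym^2K_-$$
the class $e_+$ depends only on the first component of $e$, and $e_-$ only on the third. Hence $R=R_+\oplus K_+K_-\oplus R_-$. The function \eqref{main} vanishes on all products of summands except $R_+\cdot R_-$, where it is the given pairing. If the pairing is zero, then $\F=0$.

Conversely, let $e\in R_+$ and $e'\in R_-$. The image of $e\cdot e'$ in $\Sym^4H^2(M)$ is a combination of monomials $xx'zz'=(xz)(x'z')$ with $x,x'\in K_+$ and $z,z'\in K_-$. So it equals the image of some $q\in\Sym^2(K_+K_-)$. Then $e\cdot e'-q$ lies in $B$, and $\F(e\cdot e'-q)=\langle\alpha_+,\alpha'_-\rangle$.
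\end{proof}

\section{A quartic with three pairs of conics}

Let $N$ be the lattice with basis $h,a_1,a_2,a_3$ and products
$$h^2=4,\qquad h\cdot a_i=2,\qquad a_i^2=-2,\qquad a_i\cdot a_j=1\quad(i\ne j).$$
The vectors $\bar a_i=a_i-h/2$ are orthogonal to $h$ and to each other, and $\bar a_i^2=-3$.

Let $S$ be a K3 surface whose Picard lattice contains $N$ as a primitive sublattice. Assume that $h$ is ample and that every $\delta\in\operatorname{Pic}S$ satisfies
\begin{equation}\label{cond}
\delta\cdot h\ \text{ is even},\qquad\delta^2\le\tfrac14(\delta\cdot h)^2-3\quad\text{if }\delta\notin\Z h .
\end{equation}
By Saint-Donat's theorem [SD], an ample class of square 4 on a K3 surface is very ample unless some isotropic class has degree 1 or 2. This is excluded by \eqref{cond}, so $S$ is a smooth quartic in $\PP^3$. The classes $a_i$ and $h-a_i$ have square $-2$ and degree 2, so they are effective. There are no curves of degree one, so they are represented by smooth conics.

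Let $C_1,\dots,C_7\subset S$ be smooth curves in the classes
$$a_1,\quad a_2,\quad h-a_1,\quad h,\quad h-a_2,\quad a_3,\quad h-a_3 .$$
They make up four plane sections, corresponding to the sets of indices
$$I_1=\{1,3\},\qquad I_2=\{2,5\},\qquad I_3=\{4\},\qquad I_4=\{6,7\}.$$
Blow up $\PP^3$ along $C_1$, then along the copy of $C_2$ in the proper transform of $S$, and so on. At each step the proper transform of $S$ is isomorphic to $S$, so the centres are smooth.

\begin{notation}
We denote the resulting threefold by $Z$, the pullback of the hyperplane class by $h$, and the total transforms of the exceptional divisors by $E_1,\dots,E_7$. Thus $E_j|_S=C_j$.
\end{notation}

\begin{lemma}\label{block}
The threefold $Z$ is a block with lattice $N$ and with $b_3(Z)=6$. The class
\begin{equation}\label{k}
k=(121+\sqrt2)\,h-3(a_1+a_2+a_3)
\end{equation}
is the restriction of a K\"ahler class on $Z$.
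\end{lemma}

\begin{proof}
Let $J_j\subset\mathcal O_{\PP^3}$ be the ideal of the divisor $C_1+\dots+C_j$ on $S$. Locally $J_j=(s,gg')$, where $s$ is an equation of $S$ and $(s,g)$ is the ideal of $C_1$. After the first blow-up it becomes $g\cdot(s/g,g')$ in one chart and $(s)$ in the other. By induction,
$$J_j\cdot\mathcal O_Z=\mathcal O_Z(-E_1-\dots-E_j).$$
The ideal $J_7$ is generated by $s$ and a product of four linear forms. These two quartics therefore define a morphism $Z\to\PP^1$ with fibre $S$, and $[S]=4h-\sum E_j=-K_Z$. This class is primitive. The image of $H^2(Z,\Z)$ in $L$ is $N$. The only irrational centre is $C_4$, of genus 3, so $H^3(Z,\Z)=\Z^6$.

Each $C_j$ is cut out on $S$ by quadrics. Hence $J_j(14)$ is globally generated, and the classes $F_j=14h-E_1-\dots-E_j$ are nef. The class $th-\sum\varepsilon_jE_j$ with $t\gg\varepsilon_1\gg\dots\gg\varepsilon_7>0$ is ample, and it is a positive combination of $h,F_1,\dots,F_7$. It follows that every combination of these nef classes with strictly positive real coefficients is K\"ahler. The combination
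$$\sqrt2\,h+2F_1+F_2+F_3+F_4+F_5+3F_6+F_7$$
restricts to \eqref{k}.
\end{proof}

The kernel of $H^2(Z,\Z)\to L$ has the basis
$$x_m=h-\sum_{j\in I_m}E_j,\qquad m=1,\dots,4,$$
and $x_1+\dots+x_4=[S]$. So $K$ has rank 3, and $\Sym^2K\otimes\Q$ is spanned by the six products $x_mx_n$ with $m<n$. Their intersection numbers are computed in the Appendix:
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
&h&E_1&E_2&E_3&E_4&E_5&E_6&E_7\\ \hline
x_1x_2&1&2&1&1&0&0&0&0\\
x_1x_3&1&2&0&2&0&0&0&0\\
x_1x_4&1&2&0&2&0&0&0&0\\
x_2x_3&1&0&2&0&2&0&0&0\\
x_2x_4&1&0&2&0&0&2&0&0\\
x_3x_4&1&0&0&0&4&0&0&0
\end{array}
\end{equation}

Let $U\subset N$ be the span of $h$ and $a_1+a_2+a_3$, and let $Y\subset H^2(Z,\Z)$ be its preimage. Define $\varphi\in N^*$ by
$$\varphi(h)=0,\qquad\varphi(a_1)=1,\qquad\varphi(a_2)=-1,\qquad\varphi(a_3)=0 .$$

\begin{lemma}\label{phi}
The elements of $\Sym^2K\otimes\Q$ which annihilate $Y$ induce on $N$ precisely the rational multiples of $\varphi$.
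\end{lemma}

\begin{proof}
Such an element annihilates the kernel of the restriction to $S$, so it induces a function on $N$, and this function vanishes on $U$. It vanishes on $a_3$ too, since the column of $E_6$ in \eqref{table} is zero. Hence it is a multiple of $\varphi$. On the other hand, the element
$$4x_1x_2-3x_1x_4-4x_2x_3+x_2x_4+2x_3x_4$$
has intersection numbers $0,2,-2,-2,0,2,0,0$ with $h,E_1,\dots,E_7$. These are the values of $2\varphi$ on $h,C_1,\dots,C_7$.
\end{proof}

\section{Two matchings}

Let $P$ be one of the matrices
$$P_0=\begin{pmatrix}1&0&-1\\0&-1&1\\-1&1&0\end{pmatrix},\qquad
P_1=\begin{pmatrix}1&-1&0\\0&1&-1\\-1&0&1\end{pmatrix}.$$
The rows and the columns of $P$ have sum zero, and
\begin{equation}\label{norm}
|Pv|^2=|P^tv|^2=3|v|^2\qquad\text{if }v_1+v_2+v_3=0 .
\end{equation}
Take two copies $N_\pm$ of $N$, and extend their forms to the group $W=N_+\oplus N_-$ by
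$$h^\pm\perp N_\mp,\qquad\langle a_i^+,a_j^-\rangle=P_{ij}.$$
The square of $\sum u_i\bar a_i^++\sum v_j\bar a_j^-$ is
$$Q(u,v)=-3|u|^2+2u^tPv-3|v|^2 .$$
By \eqref{norm} this form is negative definite. So $W$ is an even lattice of signature $(2,6)$. By Nikulin's theorem [Ni, 1.12.4], an even nondegenerate lattice of rank at most 11 with at most 3 positive squares embeds primitively in the K3 lattice. Fix such an embedding $W\subset L$. Then
\begin{equation}\label{position}
N_+\cap N_-=0,\qquad N_\pm\cap T_\mp=U_\pm .
\end{equation}

Let $k_\pm\in U_\pm\otimes\R$ be the two copies of the vector \eqref{k}. They are orthogonal and have the same positive square. The lattice $W^\perp$ has signature $(1,13)$. Choose $k_0\in W^\perp\otimes\R$ with the same square, lying in no rational hyperplane of that space. Then $L\cap k_0^\perp=W$.

\begin{lemma}\label{pic}
The lattice $L\cap k_\mp^\perp\cap k_0^\perp$ contains $N_\pm$ and satisfies \eqref{cond} with $h=h^\pm$.
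\end{lemma}

\begin{proof}
We treat the upper sign; for the lower one $P$ is replaced by $P^t$. The coefficient of $h$ in \eqref{k} is irrational, so an integral vector is orthogonal to $k_-$ if and only if it is orthogonal to $U_-$. Hence the lattice consists of the vectors
$$\delta=mh^++\sum u_ia_i^++\sum v_ja_j^-,\qquad v_1+v_2+v_3=0 ,$$
with integer coefficients. The degree $d=\langle\delta,h^+\rangle=4m+2\sum u_i$ is even, and $\delta^2=d^2/4+Q(u,v)$. If $v=0$ and $u\ne0$, then $Q(u,v)\le-3$. If $v\ne0$, then $|v|^2\ge2$, and completing the square in $u$ gives
$$Q(u,v)\le\tfrac13|Pv|^2-3|v|^2=-2|v|^2\le-4 . \qedhere$$
\end{proof}

By the surjectivity of the period map there are marked K3 surfaces $S_\pm$ with periods $k_\mp\pm ik_0$. Their Picard lattices are those of Lemma \ref{pic}. In particular no $(-2)$-class in $\operatorname{Pic}S_\pm$ is orthogonal to $h^\pm$. After changing the markings by a sign and by reflections in $(-2)$-classes, which does not affect the periods, we may assume that $h^\pm$ is ample.

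Now \S6 gives blocks $Z_\pm$, and by Lemma \ref{block} they satisfy the hypotheses of Theorem \ref{TCS}. We obtain simply connected manifolds $M_0$ and $M_1$ with holonomy $G_2$, corresponding to $P_0$ and $P_1$.

\begin{proposition}\label{dichotomy}
The manifold $M_0$ is formal and the manifold $M_1$ is not.
\end{proposition}

\begin{proof}
By \eqref{position} Proposition \ref{criterion} applies, and the groups $Y_\pm$ are copies of $Y$. By Lemma \ref{phi}, formality is equivalent to the vanishing of the single number $\langle\alpha_+,\alpha'_-\rangle$, where $\alpha_+\in N_-\otimes\Q$ induces $\varphi$ on $N_+$ and $\alpha'_-\in N_+\otimes\Q$ induces $\varphi$ on $N_-$. We can take $\alpha_+=\sum v_ja_j^-$ for any $v$ with $Pv=(1,-1,0)^t$. Then
$$\langle\alpha_+,\alpha'_-\rangle=\varphi(\alpha_+)=v_1-v_2 .$$
For $P_0$ take $v=(1,1,0)^t$, which gives $0$. For $P_1$ take $v=(1,0,1)^t$, which gives $1$.
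\end{proof}

\begin{remark}
The matrices $P_0$ and $P_1$ differ by the exchange of $a_2^-$ and $a_3^-$, which fixes $k_-$. So $M_0$ and $M_1$ can be built from the same K3 surfaces, the same block $Z_+$ and the same seven curves on $S_-$. The only difference is the order in which these curves are blown up.
\end{remark}

\section{Cohomology rings}

\begin{claim}\label{free}
The integral cohomology of $M_0$ and $M_1$ is torsion free, with $b_2=6$ and $b_3=37$.
\end{claim}

\begin{proof}
We use \eqref{groups}. The group $L/(N_++N_-)=L/W$ is free of rank 14. The group $L/(N_-+T_+)$ is the cokernel of $N_-\to N_+^*$. It is torsion free because the columns of $P$ generate the lattice of all integer vectors with sum zero. The same is true of the rows, so $L/(N_++T_-)$ is torsion free too. Thus $H^3$ and $H^4$ have no torsion, and by duality neither have the other groups. Finally $b_2=3+3$ and $b_3=1+14+2+2+6+6+3+3$.
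\end{proof}

\begin{claim}\label{p1}
The class $p_1(M)$ of a twisted connected sum is represented by a basic form whose halves represent $p_1(Z_\pm)$.
\end{claim}

\begin{proof}
This is contained in [CHNP2, \S4]; here is an argument with forms. Choose connections on $TZ_\pm$ which near $S\times D_\pm$ are the sum of one fixed connection on $TS$ and a trivial connection. They give connections on $TM_\pm$. On the neck $S\times\gamma_+\times\gamma_-\times[0,1]$ the bundle $TM$ is the sum of $TS$ and a bundle pulled back from $\gamma_+\times\gamma_-\times[0,1]$. The two connections differ only on the second summand, and we interpolate between them by a connection pulled back from this 3-manifold. Its Pontryagin form is zero.
\end{proof}

\begin{proposition}\label{ring}
There is a ring isomorphism $H^*(M_0,\Z)\simeq H^*(M_1,\Z)$ which preserves $p_1$.
\end{proposition}

\begin{proof}
Let $M$ be either manifold. The classes $x_m$ identify $H^2(M,\Z)$ with one and the same group $A=K\oplus K$. Evaluation of cup products and of $p_1$ gives a homomorphism
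$$\mu:H_4(M,\Z)\longrightarrow\operatorname{Hom}(A\otimes A,\Z)\oplus\Z .$$
Since the cohomology is torsion free, Poincar\'e duality recovers the whole ring, together with $p_1$, from $\mu$. The image of $\mu$ is free, so the kernel is a direct summand. Hence $\mu$ is determined up to isomorphism by its image and by the rank of $H_4(M,\Z)$, which is 37.

By Lemma \ref{cycles} and Claims \ref{periods} and \ref{p1}, the image is generated by the elements $\mu(\sigma_y)$ with $y\in Y_\pm=Y$. The first component of $\mu(\sigma_y)$ is the form $(x,x')\mapsto x\cdot x'\cdot y$ on $K_\pm$, extended by zero. The second is $p_1(Z_\pm)\cdot y$. By the Appendix these numbers are the same for all blocks constructed in \S6.
\end{proof}

Proposition \ref{dichotomy}, Claim \ref{free} and Proposition \ref{ring} together prove Theorem 2.

\section{Further developments}

When $N_+\cap N_-\ne0$, Theorem 1 reduces formality to a finite computation with the two cubic forms. It would be interesting to know whether the answer can be negative with $K_+=K_-=0$, as for blocks obtained from generic anticanonical pencils on Fano threefolds. By the bound of [CN1] on $b_2$, the lattice $N_+\cap N_-$ would need to have rank at least 4.

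In the extra-twisted connected sums of [No] the two halves are divided by finite groups, and the circles are glued at an angle. One can look for a primitive of the form \eqref{w} in that setting too. We have not worked out the resulting tensor.

\section*{Appendix}

We compute the intersection numbers on the threefold $Z$ of \S6. Let $E$ be the exceptional divisor of the blow-up of a smooth curve $C$ in a threefold, and let $x,x'$ be divisor classes pulled back from the threefold. Then
$$x\cdot x'\cdot E=0,\qquad x\cdot E^2=-x\cdot C,\qquad E^3=-\deg N_C ,$$
and the Chern classes $c_1,c_2$ are replaced by $c_1-E$ and $c_2+[C]-c_1E$. At the $j$-th step of our construction $x\cdot C_j=\langle x|_S,C_j\rangle$, and
$$\deg N_{C_j}=\langle C_j,\ C_j+4h-C_1-\dots-C_{j-1}\rangle .$$
So the cubic form of $Z$ and the linear form $p_1(Z)=c_1^2-2c_2$, written in the basis $h,E_1,\dots,E_7$, depend only on the classes of the curves $C_j$ in $N$.

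Apart from the cubes $E_j^3$, the only monomials in this basis which can be nonzero are
$$h^3=1,\qquad hE_j^2=-\langle h,C_j\rangle,\qquad E_iE_j^2=-\langle C_i,C_j\rangle\quad(i<j).$$
Let $m\ne n$. Then $x_mx_nh=1$, and $x_mx_nE_j=0$ if $j\notin I_m\cup I_n$. For $j\in I_m$ we use the relation $\sum_{i\in I_n}C_i=h$ and find
$$x_mx_nE_j=\langle h,C_j\rangle-\sum_{i\in I_n,\ i<j}\langle C_i,C_j\rangle=\sum_{i\in I_n,\ i>j}\langle C_i,C_j\rangle .$$
Two conics from different plane sections have intersection number 1, and each conic has intersection number 2 with $C_4$. This gives the table \eqref{table}.

\end{document}
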